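\documentclass[a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathcal B}
\newcommand{\R}{\mathbb R}
\newcommand{\PV}{\mathbb PV}
\newcommand{\Lh}{\mathscr L_{\mathrm{hyp}}}
\newcommand{\Uh}{\mathscr U_{\mathrm{hyp}}}
\newcommand{\proj}[1]{\widehat{#1}}
\newcommand{\eps}{\varepsilon}

\title{Limit Directions of Lorentzian Coxeter Systems: Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Lorentzian Coxeter system acts on the projectivization of a Lorentz space, and the accumulation points of its orbits are called limit directions. Chen and Labb\'e described the light-like ones by eigenvectors, and placed all of them in the closure of the space-like codimension-$2$ intersections of reflecting hyperplanes. We derive both results from the discreteness of the group by elementary linear algebra. The main step is one orthogonal projection. We also show that the second result, as originally stated, has exactly one degenerate family of exceptions, and we determine the limit directions for that family.
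\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A geometric Coxeter system $(W,S)_B$ acts by reflections on a real vector space $V$ and preserves a symmetric bilinear form with matrix $B$. It is \emph{Lorentzian} if the form has signature $(n-1,1)$. The group $W$ is then infinite, and one may ask where its orbits in the projective space $\PV$ accumulate. The accumulation points of the individual orbits are the \emph{limit directions}, and they form a set $E_V$. Those of the orbits of roots are the \emph{limit roots}, and they form a subset $E_\Phi$.

Limit roots go back to Hohlweg, Labb\'e and Ripoll, who showed that they are isotropic and that those of dihedral reflection subgroups are dense among them \cite[Theorems~2.7 and~4.2]{HLR}. For irreducible systems, the action on $E_\Phi$ is minimal \cite[Theorem~3.1]{DHR}. For Lorentzian systems, $E_\Phi$ is the limit set of $W$ as a group of hyperbolic isometries \cite{HPR}. Arbitrary orbits were studied by Chen and Labb\'e \cite{CL}. The purpose of this article is to give short proofs of their two main theorems. Throughout, statement numbers and comparisons refer to the March 2014 version of \cite{CL}.

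The first theorem concerns eigenvectors that are \emph{non-unimodular}, meaning that the eigenvalue does not have modulus $1$.

\begin{theorem}[{\cite[Theorem~1.1]{CL}}]\label{thm:main1}
For a Lorentzian Coxeter system, let $E_\infty$ consist of the directions of the non-unimodular eigenvectors of all infinite-order elements. Then
\[
  E_\Phi=\overline{E_\infty}.
\]
\end{theorem}

The second theorem concerns the union $\Lh\subseteq\PV$ of all space-like codimension-$2$ intersections of reflecting hyperplanes. It is stated in \cite{CL} as $\Lh\subset E_V\subseteq\overline{\Lh}$. This needs a small correction: in rank $2$ there are two limit roots, but $\Lh$ is empty. We say that a Lorentzian system is of \emph{dihedral type} if it has generators $s,t$ with $B_{st}<-1$ whose simple roots are orthogonal to all the other simple roots. The group is then the product of an infinite dihedral group and a finite group. These systems turn out to be the only exceptions.

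\begin{theorem}[{cf.\ \cite[Theorem~1.2]{CL}}]\label{thm:main2}
A Lorentzian Coxeter system that is not of dihedral type satisfies
\[
  \Lh\subsetneq E_V\subseteq\overline{\Lh}.
\]
For a system of dihedral type, $\Lh$ is closed and $E_V=\Lh\sqcup E_\Phi$, so the second inclusion fails exactly at the limit roots.
\end{theorem}

No irreducibility is assumed. The refinement of Theorem~\ref{thm:main2} by unimodular subspaces, also given in \cite{CL}, is obtained along the way, see Remark~\ref{rem:strong}.

The difficulty lies in the inclusion $E_V\subseteq\overline{\Lh}$. The argument in \cite{CL}, which is the only earlier one we know of, involves Jordan forms of parabolic elements, affine reflection subgroups, Selberg's lemma, the Tits cone and the cells of a non-discrete hyperplane arrangement. We use none of these, and we assume no result on limit roots.

Our starting point is standard: after rescaling, a divergent sequence of Lorentz transformations has a subsequence that tends to a map of rank one. Such limits are the quasi-projective maps usually attributed to Furstenberg. Cano and Seade \cite{CS} and Cano, Liu and L\'opez \cite{CLL} used them to describe limit sets of complex hyperbolic groups in projective space as unions of tangent hyperplanes. In our setting, that method shows that a limit direction is orthogonal to \emph{one} limit root, whereas Theorem~\ref{thm:main2} calls for \emph{two}. The new step is the following alternative. A space-like limit direction comes with two limit roots orthogonal to it. If they are distinct, we are done. If they coincide, then an orthogonal projection shows that the \emph{base point} of the orbit already lies in the closed invariant set $\overline{\Lh}$.

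The article has three further sections. Section~\ref{sec:roots} fixes the notation and establishes two lemmas on limit roots. Section~\ref{sec:eigen} treats hyperbolic elements and contains the proof of Theorem~\ref{thm:main1}. Section~\ref{sec:arr} contains the proof of Theorem~\ref{thm:main2}, followed by some remarks.

\section{Lorentzian Coxeter systems and their limit roots}\label{sec:roots}

\subsection{Geometric representation}

Let $(W,S)$ be a Coxeter system of finite rank $n$, and let $m_{st}$ be the order of $st$. Choose a symmetric matrix $B$ with $B_{st}=-\cos(\pi/m_{st})$ if $m_{st}<\infty$, and $B_{st}\le-1$ otherwise. Let $V$ be a real vector space with a basis $\Delta=\{\alpha_s\}_{s\in S}$ of \emph{simple roots}, and let $\B$ be the bilinear form with $\B(\alpha_s,\alpha_t)=B_{st}$. For a vector $\gamma$ with $\B(\gamma,\gamma)=1$, put
\[
  \sigma_\gamma(v)=v-2\B(v,\gamma)\gamma .
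\]
The assignment $s\mapsto\sigma_{\alpha_s}$ identifies $W$ with a group of linear maps preserving $\B$. The \emph{roots} are the vectors in $\Phi=W(\Delta)$, and $\sigma_\gamma\in W$ for every root $\gamma$.

From now on, $\B$ has signature $(n-1,1)$. A non-zero vector $v$ is \emph{space-like} if $\B(v,v)>0$ and \emph{light-like} if $\B(v,v)=0$. A subspace is space-like if $\B$ is positive definite on it. Orthogonality always refers to $\B$, and $H_v$ is the hyperplane orthogonal to $v$. A hat denotes the image in $\PV$ of a non-zero vector or of a subspace. We fix norms on $V$ and on $\operatorname{End}(V)$, both written $\|\cdot\|$.

The proofs rely on two classical facts.
\begin{itemize}
\item[(F1)] If $a$ is light-like, then every vector in $H_a\setminus\R a$ is space-like. Hence light-like vectors $a,b$ with $\proj a\ne\proj b$ satisfy $\B(a,b)\ne0$, and $H_a\cap H_b$ is a space-like complement to the plane that they span.
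\item[(F2)] The group $W$ is infinite, and every bounded subset of $\operatorname{End}(V)$ contains only finitely many of its elements.
\end{itemize}
Fact (F1) is the Cauchy--Schwarz inequality, with its equality case, in a basis that diagonalizes $\B$. In (F2), the group is infinite because $\B$ is not positive definite \cite[Section~6.4]{Hum}. The second assertion is the discreteness of the geometric representation, see \cite[Section~6.2]{Hum} and \cite{Vin}.

\subsection{Limit roots}

A point of $\PV$ belongs to $E_V$ if it is the limit of an injective sequence $(w_k\cdot\proj y)$, with $w_k\in W$ and a fixed \emph{base point} $\proj y\in\PV$. It belongs to $E_\Phi$ if it is the limit of an injective sequence of directions of roots. The set $E_\Phi$ is closed and $W$-invariant. It is contained in $E_V$, because the roots fall into finitely many orbits.

By (F2), applied to the reflections $\sigma_\gamma$, every bounded set of roots is finite. So for $p\ne0$,
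\begin{equation}\label{eq:root}
  \proj p\in E_\Phi
  \iff
  \eps_k\gamma_k\to p\ \text{ for some roots $\gamma_k$ and some scalars $\eps_k\to0$}.
\end{equation}
In particular, limit roots are light-like, since $\B(p,p)=\lim\eps_k^2=0$.

The first lemma is the rank-one limit mentioned in the introduction; compare \cite[Section~3]{CLL}.

\begin{lemma}\label{lem:rankone}
Every injective sequence in $W$ has a subsequence $(w_k)$ for which there are scalars $\eps_k\to0$ and limit roots $\proj p,\proj q$, possibly equal, such that
\begin{equation}\label{eq:rankone}
  \eps_kw_k(v)\to\B(v,q)\,p\qquad\text{for all }v\in V.
\end{equation}
\end{lemma}

\begin{proof}
By (F2), $\eps_k=1/\|w_k\|$ tends to $0$. Along a subsequence, $\eps_kw_k$ tends to a linear map $A\ne0$, and $\B(Au,Av)=\lim\eps_k^2\B(u,v)=0$ for all $u,v$. By (F1), the image of $A$ is a line $\R p$. Since $\B$ is non-degenerate, $Av=\B(v,q)p$ for some $q\ne0$. Taking adjoints with respect to $\B$ gives $\eps_kw_k^{-1}(v)\to\B(v,p)q$. Evaluate the first limit at a simple root outside $H_q$, and the second at a simple root outside $H_p$. Then \eqref{eq:root} shows that $\proj p$ and $\proj q$ are limit roots.
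\end{proof}

\begin{lemma}\label{lem:reflect}
If $\proj p$ is a limit root and $\B(v,p)\ne0$, then $\proj p$ lies in the closure of the orbit $W\cdot\proj v$.
\end{lemma}

\begin{proof}
With $\eps_k\gamma_k\to p$ as in \eqref{eq:root}, we have $\eps_k^2\sigma_{\gamma_k}(v)\to-2\B(v,p)\,p\ne0$.
\end{proof}

This gives the Lorentzian case of the minimality theorem \cite[Theorem~3.1]{DHR}.

\begin{corollary}\label{cor:minimal}
There are at least two limit roots, and every non-empty $W$-invariant set of limit roots is dense in $E_\Phi$.
\end{corollary}

\begin{proof}
Limit roots exist by (F2) and Lemma~\ref{lem:rankone}. Any limit root $\proj a$ is moved by the reflection in a simple root outside $H_a$. So a non-empty invariant set of limit roots has at least two elements. Given $\proj p\in E_\Phi$, one of them differs from $\proj p$, and is therefore not orthogonal to it by (F1). Now apply Lemma~\ref{lem:reflect}.
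\end{proof}

\section{Eigendirections of hyperbolic elements}\label{sec:eigen}

An element of $W$ is \emph{hyperbolic} if it has a complex eigenvalue of modulus different from $1$. Such an element has infinite order.

\begin{lemma}\label{lem:eigen}
Up to scalars, a hyperbolic element $w$ has exactly two non-unimodular eigenvectors. They are real vectors $a,b$ with $w^k(a)\to0$ and $w^{-k}(b)\to0$ as $k\to\infty$, and $\proj a,\proj b$ are limit roots.
\end{lemma}

\begin{proof}
Let $N=\{v\in V\mid w^k(v)\to0\}$. This subspace contains the real and imaginary parts of every eigenvector whose eigenvalue has modulus less than $1$. Such an eigenvector exists because $|\det w|=1$. Apply Lemma~\ref{lem:rankone} to the positive powers of $w$. Every $v\in N$ satisfies $\B(v,q)=0$ by \eqref{eq:rankone}, and $\B(v,v)=\lim\B(w^k(v),w^k(v))=0$. Hence $N=\R q$ by (F1), and we take $a=q$. The same argument for $w^{-1}$ gives $b$.
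\end{proof}

In the notation of the lemma, put $U_w=H_a\cap H_b$. By (F1), this is a Euclidean space, and $w$ acts on it as an isometry. It is therefore the \emph{unimodular subspace} of \cite{CL}, spanned by the real and imaginary parts of the unimodular eigenvectors of $w$.

As in \cite{CL}, hyperbolic elements can be produced from pairs of roots.

\begin{lemma}\label{lem:pairs}
\leavevmode
\begin{itemize}
\item[(i)] If $\alpha,\beta$ are roots with $|\B(\alpha,\beta)|>1$, then $w=\sigma_\alpha\sigma_\beta$ is hyperbolic and $U_w=H_\alpha\cap H_\beta$.
\item[(ii)] If $\proj a,\proj b$ are distinct limit roots, then there are roots $\alpha_k,\beta_k$ with $\proj\alpha_k\to\proj a$, $\proj\beta_k\to\proj b$ and $|\B(\alpha_k,\beta_k)|>1$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) On the plane spanned by $\alpha$ and $\beta$, the map $w$ has determinant $1$ and trace $4\B(\alpha,\beta)^2-2>2$. So this plane is spanned by two non-unimodular eigenvectors.

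(ii) Take $\eps_k\alpha_k\to a$ and $\delta_k\beta_k\to b$ as in \eqref{eq:root}. Then $\eps_k\delta_k\B(\alpha_k,\beta_k)\to\B(a,b)\ne0$, so $|\B(\alpha_k,\beta_k)|\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
The set $E_\infty$ consists of limit roots by Lemma~\ref{lem:eigen}. It is non-empty by Corollary~\ref{cor:minimal} and Lemma~\ref{lem:pairs}. It is $W$-invariant, because $g\in W$ maps each eigenvector of $w$ to an eigenvector of $gwg^{-1}$ with the same eigenvalue. By Corollary~\ref{cor:minimal}, it is dense in the closed set $E_\Phi$.
\end{proof}

\begin{remark}
That Theorem~\ref{thm:main1} can be deduced from minimality is already observed in \cite{CL}. The parabolic variant \cite[Theorem~3.10]{CL} follows in the same way. If $w$ has infinite order and $v$ is light-like with $w(v)=\pm v$, then \eqref{eq:rankone} for the powers of $w$ gives $\B(v,q)=0$, so $\proj v=\proj q$ is a limit root. Such directions form an invariant set, which is therefore empty or dense in $E_\Phi$.
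\end{remark}

\section{Limit directions and reflecting hyperplanes}\label{sec:arr}

\subsection{Space-like intersections}

For non-proportional roots $\alpha,\beta$, the subspace $H_\alpha\cap H_\beta$ is space-like exactly when their plane has signature $(1,1)$, that is, when $|\B(\alpha,\beta)|>1$. Thus
\[
  \Lh=\bigcup_{\substack{\alpha,\beta\in\Phi\\|\B(\alpha,\beta)|>1}}\proj H_\alpha\cap\proj H_\beta .
\]
This set is $W$-invariant, and so is its closure. By Lemma~\ref{lem:pairs}(i), it is contained in the union $\Uh$ of the sets $\proj U_w$ over all hyperbolic $w\in W$.

\begin{lemma}\label{lem:two}
A direction orthogonal to two distinct limit roots lies in $\overline{\Lh}$.
\end{lemma}

\begin{proof}
Let $x\ne0$ be orthogonal to the distinct limit roots $\proj a,\proj b$. Take $\alpha_k,\beta_k$ from Lemma~\ref{lem:pairs}(ii), and rescale them so that they tend to $a,b$. Their Gram matrices tend to that of $a,b$, which is invertible. Hence the orthogonal projection of $x$ to $H_{\alpha_k}\cap H_{\beta_k}$ tends to its orthogonal projection to $H_a\cap H_b$, which is $x$ itself.
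\end{proof}

\subsection{Lower and upper bounds}

For the lower bound we keep the argument of \cite[Theorem~3.9]{CL}.

\begin{proposition}\label{prop:lower}
We have $\Lh\subseteq\Uh\subseteq E_V$.
\end{proposition}

\begin{proof}
Let $w$ be hyperbolic, let $a$ be as in Lemma~\ref{lem:eigen}, and let $0\ne x\in U_w$. The orthogonal group of $U_w$ is compact, so $w^{k_j}(x)\to x$ for some exponents $k_j\to\infty$. Then $w^{k_j}(x+a)\to x$. None of the vectors $w^{k_j}(x+a)$ lies in $U_w$, so their directions differ from $\proj x$, and a subsequence of these directions is injective.
\end{proof}

The upper bound is the main step.

\begin{proposition}\label{prop:upper}
A limit direction that is not a limit root is space-like and lies in $\overline{\Lh}$.
\end{proposition}

\begin{proof}
Let $\proj x\notin E_\Phi$ be the limit of an injective sequence $(w_k\cdot\proj y)$. After passing to a subsequence, we have limit roots $\proj p,\proj q$ satisfying \eqref{eq:rankone}, and $w_k\cdot\proj q$ converges to a limit root $\proj a$.

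If $\B(y,q)\ne0$ then $\proj x=\proj p$, and if $\proj y=\proj q$ then $\proj x=\proj a$. Both are excluded, so $y$ is a space-like vector of $H_q$ by (F1). The form is then non-degenerate on $H_y$, so there is $r\in H_y$ with $\B(q,r)=1$. Subtracting $\frac12\B(r,r)q$ from $r$, we make $r$ light-like. Now $y$ lies in the Euclidean space
\[
  U=H_q\cap H_r ,
\]
and the images of $\proj y,\proj q,\proj r$ under $w_k$ tend to $\proj x,\proj a,\proj p$ respectively. Orthogonality passes to the limit, so $x\in H_a\cap H_p$. As $\proj x\ne\proj p$, the vector $x$ is space-like by (F1).

\smallskip
\noindent\textbf{Case 1: $\proj a\ne\proj p$.} Then $\proj x\in\overline{\Lh}$ by Lemma~\ref{lem:two}.

\smallskip
\noindent\textbf{Case 2: $\proj a=\proj p$.} Since $\overline{\Lh}$ is closed and invariant, it suffices to show that it contains $\proj y$. By Corollary~\ref{cor:minimal}, there is a limit root $\proj z\ne\proj p$. Put $z_k=w_k^{-1}(z)$, and let
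\[
  u_k=z_k-\B(z_k,r)\,q-\B(z_k,q)\,r
\]
be the orthogonal projection of $z_k$ to $U$. Since $z_k$ is light-like and $\B(q,r)=1$,
\[
  0\le\B(u_k,u_k)=-2\,\B(z_k,q)\,\B(z_k,r)
  =-2\,\frac{\B(z,w_k(q))\,\B(z,w_k(r))}{\B(w_k(q),w_k(r))}.
\]
The fraction does not change if $w_k(q)$ and $w_k(r)$ are rescaled, and we can rescale them so that both tend to $p$. The numerator then tends to $\B(z,p)^2\ne0$, and the denominator tends to $\B(p,p)=0$. Hence $\B(u_k,u_k)\to\infty$.

On the other hand, the vectors $w_k(y)$ are bounded, because $\B(y,y)/\|w_k(y)\|^2$ tends to $\B(x,x)/\|x\|^2>0$. So $\B(y,u_k)=\B(y,z_k)=\B(w_k(y),z)$ is bounded. In the Euclidean space $U$, the distance from $y$ to the hyperplane orthogonal to $u_k$ is therefore
\[
  \frac{|\B(y,u_k)|}{\sqrt{\B(u_k,u_k)}}\longrightarrow0 .
\]
This hyperplane of $U$ is orthogonal to $q$, $r$ and $u_k$, hence to the limit roots $\proj q$ and $\proj z_k$. They are distinct for large $k$, since $u_k\ne0$. By Lemma~\ref{lem:two}, $\proj y$ is a limit of points of $\overline{\Lh}$, and so it lies in $\overline{\Lh}$.
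\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
The directions in $\Lh$ are space-like, while the non-empty set $E_\Phi$ consists of light-like directions. So the two propositions give, for every Lorentzian system,
\begin{equation}\label{eq:all}
  \Lh\subsetneq\Lh\sqcup E_\Phi\subseteq E_V\subseteq\overline{\Lh}\cup E_\Phi .
\end{equation}
It remains to decide when $E_\Phi\subseteq\overline{\Lh}$.

Suppose that there are at least three limit roots. Given one of them, $\proj p$, choose two others, $\proj a$ and $\proj b$. The plane spanned by $a$ and $b$ has only two light-like directions, so it does not contain $p$. Hence some $v\in H_a\cap H_b$ satisfies $\B(v,p)\ne0$. Lemma~\ref{lem:two} gives $\proj v\in\overline{\Lh}$, and then Lemma~\ref{lem:reflect} gives $\proj p\in\overline{\Lh}$. Thus $E_V\subseteq\overline{\Lh}$.

Otherwise there are exactly two limit roots, and they span a $W$-invariant plane $P$ of signature $(1,1)$. A reflection $\sigma_\alpha$ preserves $P$ only if $\alpha\in P$ or $\alpha\in P^\perp$. Since $\Delta$ is a basis of $V=P\oplus P^\perp$, two simple roots $\alpha_s,\alpha_t$ span $P$ and the others lie in $P^\perp$. The signature of $P$ forces $B_{st}<-1$, so the system is of dihedral type. This proves the first assertion.

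Finally, take any system of dihedral type, and let $P$ be the plane spanned by $\alpha_s$ and $\alpha_t$. Both $P$ and the space-like subspace $P^\perp$ are invariant, so every root lies in one of them. Two roots with $|\B(\alpha,\beta)|>1$ must therefore span $P$. Hence $\Lh=\proj{P^\perp}$ is closed, and \eqref{eq:all} gives $E_V=\Lh\sqcup E_\Phi$.
\end{proof}

\subsection{Remarks on the statement and the proof}

The following remarks relate our results to \cite{CL}. They are not needed for the proofs above.

\begin{remark}\label{rem:strong}
Lemmas~\ref{lem:eigen} and~\ref{lem:two} give $\Uh\subseteq\overline{\Lh}$. Outside dihedral type, we thus recover the stronger relation of \cite[Section~4.4]{CL},
\[
  \Uh\sqcup E_\Phi\subseteq E_V\subseteq\overline{\Uh}=\overline{\Lh}.
\]
Proposition~\ref{prop:upper} also contains \cite[Theorem~2.5]{CL}, by which every light-like limit direction is a limit root.
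\end{remark}

\begin{remark}
In \cite[Section~4.2]{CL}, the union defining $\Lh$ runs over pairs of positive roots with $\B(\alpha,\beta)<-1$. This gives the same set. Indeed, let $|\B(\alpha,\beta)|>1$ with $\alpha$ positive. Among the roots $\pm(\sigma_\alpha\sigma_\beta)^k(\alpha)$ there are infinitely many positive roots $\gamma$ with $|\B(\alpha,\gamma)|>1$. An element of $W$ makes only finitely many positive roots negative, so $\sigma_\alpha(\gamma)$ is positive for some such $\gamma$. One of $\gamma$ and $\sigma_\alpha(\gamma)$ has product less than $-1$ with $\alpha$, and together with $\alpha$ it spans the plane of $\alpha$ and $\beta$.
\end{remark}

\begin{remark}
It matters that the base point in Proposition~\ref{prop:upper} is fixed. The argument for \cite[Theorem~4.5]{CL} aims instead to give a direction outside $\overline{\Lh}$ a neighborhood that is disjoint from its images under all infinite-order elements. Such a neighborhood need not exist.

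Take rank $3$, with $B_{st}=-1.1$ for all $s\ne t$. We identify a space-like direction with the unordered pair of light-like directions orthogonal to it. The space-like points of $\overline{\Lh}$ are then pairs of limit roots. Choose a light-like vector $a$ with coordinates $(1,1,-\tau)$, where $\tau>0$. No root has coordinates of both signs, so $\proj a\notin E_\Phi$. Choose also a hyperbolic element $w$ and a limit root $\proj p$ that it does not fix. With $\eps_k\gamma_k\to p$ as in \eqref{eq:root}, the hyperbolic elements $g_k=\sigma_{\gamma_k}w\sigma_{\gamma_k}$ satisfy
\[
  \eps_k^4\,g_k^{\pm1}(a)\to4\,\B(a,p)\,\B(w^{\pm1}(p),p)\,p\ne0 .
\]
Now $g_k$ maps the pair $\{g_k^{-1}\cdot\proj a,\proj a\}$ to the pair $\{\proj a,g_k\cdot\proj a\}$. Both pairs tend to $\{\proj a,\proj p\}$, which lies outside $\overline{\Lh}$.
\end{remark}

\begin{thebibliography}{DHR16}

\bibitem[CL17]{CL}
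Hao Chen and Jean-Philippe Labb\'e, \emph{Limit directions for Lorentzian Coxeter systems}, Groups Geom. Dyn. \textbf{11} (2017), no.~2, 469--498. Preprint version of March 2014: \texttt{arXiv:1403.1502}.

\bibitem[CLL15]{CLL}
Angel Cano, Bingyuan Liu, and Marlon M. L\'opez, \emph{The limit set for discrete complex hyperbolic groups}, \texttt{arXiv:1506.08113} (2015).

\bibitem[CS08]{CS}
Angel Cano and Jos\'e Seade, \emph{On the equicontinuity region of discrete subgroups of $PU(1,n)$}, \texttt{arXiv:0809.1546} (2008).

\bibitem[DHR13]{DHR}
Matthew Dyer, Christophe Hohlweg, and Vivien Ripoll, \emph{Imaginary cones and limit roots of infinite Coxeter groups}, \texttt{arXiv:1303.6710} (2013).

\bibitem[HLR14]{HLR}
Christophe Hohlweg, Jean-Philippe Labb\'e, and Vivien Ripoll, \emph{Asymptotical behaviour of roots of infinite Coxeter groups}, Canad. J. Math. \textbf{66} (2014), no.~2, 323--353.

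\bibitem[HPR13]{HPR}
Christophe Hohlweg, Jean-Philippe Pr\'eaux, and Vivien Ripoll, \emph{On the limit set of root systems of Coxeter groups acting on Lorentzian spaces}, \texttt{arXiv:1305.0052} (2013).

\bibitem[Hum92]{Hum}
James E. Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge Studies in Advanced Mathematics, vol.~29, Cambridge University Press, 1992.

\bibitem[Vin71]{Vin}
Ernest B. Vinberg, \emph{Discrete linear groups that are generated by reflections}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{35} (1971), 1072--1112.

\end{thebibliography}

\end{document}
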